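\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dcl}{dcl}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\CR}{\mathcal R}
\newcommand{\CL}{\mathcal L}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fM}{\mathfrak M}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\es}{\emptyset}

\title[Groups definable in non-valuational pairs]{O-minimal completions of groups definable in non-valuational pairs}
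\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\CM$ be a weakly o-minimal non-valuational structure with canonical o-minimal extension $\CN$. We show that every group $G$ definable in the pair $\la\CN,M\ra$, and in particular every group interpretable in $\CM$, definably embeds as a dense subgroup of an $\CN$-definable group $K$. The embedding is universal among definable homomorphisms to $\CN$-definable groups, and locally it is the inclusion of $N^k\times M^l$ in $N^{k+l}$. The same holds in dense pairs of o-minimal structures. As an application, Pillay's Conjecture holds for all these groups: $G/G^{00}\cong K/K^{00}$, and $G$ has finitely satisfiable generics exactly when $K$ is definably compact. We also answer a question of Baro in the negative.
\end{abstract}

\maketitle

\section{Introduction}

A recurring problem in model theory is to describe the groups definable in one structure by means of those definable in a better understood one. If the second structure is o-minimal, such a description brings with it a manifold topology \cite{pi-gps} and the link with compact Lie groups predicted by Pillay's Conjecture \cite{pi-conj,hpp}. Here we obtain such a description for all groups definable in the pair formed by a non-valuational structure and its o-minimal extension.

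An expansion $\CM$ of an ordered group is \emph{weakly o-minimal} if the definable subsets of $M$ are finite unions of convex sets. It is \emph{non-valuational} if, in addition, $\{0\}$ and $M$ are its only definable convex subgroups \cite{mms}. To such an $\CM$, Wencel \cite{wen} attached an o-minimal expansion $\CN$ of an ordered group, whose domain $N$ consists of the definable cuts of $M$. The set $M$ is dense in $N$, and the $\CM$-definable sets are exactly the sets $Y\cap M^n$ with $Y$ definable in $\CN$ (see \cite[Section 2]{bhp}). The pair $\la\CN,M\ra$ was studied by Bar-Yehuda, Hasson and Peterzil \cite{bhp}, in analogy with the dense pairs of van den Dries \cite{vdd-dense}.

Global results on groups in these pairs have concerned two extreme cases. At one extreme, Eleftheriou \cite[Theorem 1.1]{el} proved that a group definable in $\CM$ is dense in a smallest $\CN$-definable group containing it. This also covers the small groups of dense pairs, which had been studied locally in \cite{bm}. At the other extreme, he proved that in the tame pairs of \cite{egh} a strongly large group, that is, one whose large dimension equals the dimension of its closure, is definably isomorphic to an o-minimal group \cite{el-char}. Many groups lie in between. For instance, if $P$ is the field of real algebraic numbers, then
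\begin{equation}\label{mixed}
\{(x,y)\in[0,1)^2: y-\sqrt2x\in P\}
\end{equation}
is a subgroup of the real torus to which neither result applies. There are also embedding theorems for groups definable in fields with generic derivations \cite{ppp,ppr}. They bear on pairs of real closed fields through the field of constants, but they need a field and a derivation, and we have neither.

Our main result covers every group definable in the pair. Its proof uses only the following property.

\begin{defn}
Let $\CN$ be an o-minimal expansion of an ordered group, and $P\sub N$ a dense set. A \emph{trace} is a set $Y\cap P^n$ with $Y$ definable in $\CN$. We call $\la\CN,P\ra$ a \emph{trace pair} if coordinate projections of traces are traces.
\end{defn}

The pair $\la\CN,M\ra$ above is a trace pair, and so is every dense pair of o-minimal expansions of ordered groups \cite[Theorem 2]{vdd-dense}. From now on $\la\CN,P\ra$ is a fixed trace pair. `Definable' means definable in this pair, and `$\CN$-definable' means definable in $\CN$, in both cases with parameters. An $\CN$-definable group carries its group topology from \cite{pi-gps}. For a trace $X\sub P^n$, we let $\dim X$ be the largest $d$ such that some coordinate projection of $X$ contains a non-empty open subset of $P^d$.

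\begin{theorem}\label{main}
Let $G$ be a definable group. There are an $\CN$-definable group $K$ and a definable embedding $j:G\to K$ with the following properties.
\begin{enumerate}
\item $j(G)$ is dense in $K$.
\item For every definable homomorphism $\varphi:G\to H$ into an $\CN$-definable group, there is a unique $\CN$-definable homomorphism $\Phi:K\to H$ with $\Phi\circ j=\varphi$.
\item There are $k,l$ with $k+l=\dim K$, and an $\CN$-definable homeomorphism $\theta$ from an open neighbourhood $U$ of $1$ in $K$ onto an open box $W\sub N^{k+l}$, such that
$$\theta(j(G)\cap U)=W\cap(N^k\times P^l).$$
\item If $G\sub P^n$, then $\dim K=\dim G$, and $K$ embeds $\CN$-definably, over $G$, in every $\CN$-definable group having $G$ as a subgroup. After appending constant coordinates to the elements of $G$, one can take $K\sub N^m$ with $j$ the inclusion and $K\cap P^m=G$.
\end{enumerate}
For $P=M$, parts (1)--(3) apply to every group interpretable in $\CM$, with $k=0$.
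\end{theorem}

By (2), $K$ is unique up to a unique $\CN$-definable isomorphism over $G$. We call it the \emph{completion} of $G$. The group \eqref{mixed} has $k=l=1$. Parts (1) and (4) recover \cite[Theorem 1.1]{el}, and the last sentence of (4) answers \cite[Question 3.8]{el} up to the added coordinates. The theorem fails for groups that are only interpretable in the pair (Remark \ref{sharp}).

We next turn to Pillay's Conjecture. In a sufficiently saturated structure, $G^{00}$ denotes the smallest type-definable subgroup of $G$ of bounded index, when there is one. A subset of $G/G^{00}$ is closed in the \emph{logic topology} if its preimage in $G$ is type-definable. The abbreviation $fsg$ stands for `finitely satisfiable generics' (Definition \ref{def-fsg}).

\begin{theorem}\label{app}
Let $G$ be a definable group, viewed as a subgroup of its completion $K$. In a sufficiently saturated elementary extension of the pair:
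\begin{enumerate}
\item $G^{00}$ exists and equals $G\cap K^{00}$.
\item $G/G^{00}\cong K/K^{00}$ as topological groups. Thus $G/G^{00}$ is a compact Lie group.
\item $G$ has $fsg$ if and only if $K$ is definably compact. In that case $\dim_{Lie}G/G^{00}=\dim K$.
\end{enumerate}
If $G$ is interpretable in $\CM$, the same holds with $G^{00}$ and $fsg$ computed in the theory of $\CM$.
\end{theorem}

For $G$ definable in $\CM$, parts (1), (2) and the implication from left to right in (3) are \cite[Theorem 1.2]{el}. For o-minimal groups in dense pairs, the preservation of $G^{00}$ is due to Berenstein and Vassiliev \cite{bv}.

Finally, Baro asked whether, in a dense pair $\CR\prec\CN$ of real closed fields, every group definable in the structure induced on $R$ is definably isomorphic to a group definable in $\CR$ \cite[Question 3.9]{el}. Chernikov's theorem on externally definable groups \cite{ch} gives a positive answer for $fsg$ groups. In general the answer is negative.

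\begin{theorem}\label{baro}
For every proper dense pair $\CR\prec\CN$ of real closed fields, there is a definable abelian group $G\sub R^2$ which is not definably isomorphic to any group definable in $\CR$.
\end{theorem}

\noindent\textbf{Outline of the strategy.} In \cite{el}, the group chunk lives on the closure of $G$. This is not possible here, since a definable bijection can change the dimension of the closure, and a definable group law need not be piecewise $\CN$-definable. We therefore first add finitely many coordinates to each $g\in G$. They code the closure of the set of all tuples from $P$ that witness the dimension of $g$ over $P$. In the new coordinates, the pair sees no more of a generic tuple than $\CN$ does, and the generic types of $G$ correspond exactly to those of an $\CN$-definable set. Section \ref{sec-pairs} contains the tools, and Section \ref{sec-chunk} builds $K$. Theorems \ref{main} and \ref{baro} are proved in Section \ref{sec-comp}, and Theorem \ref{app} in Section \ref{sec-app}.

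Enlarging a tuple so that it generates its definable closure in a reduct is a familiar device from differential fields and from pairs of algebraically closed fields; see \cite{bmp,ppp}. The construction of a group from germs is the method of Weil and Hrushovski; see \cite{vdd-weil,el,ppp} for related versions.

\vskip.2cm\noindent\textbf{Terminology/notation.} Let $\CL$ be the language of $\CN$, with a constant for each element of $N$. We work in a sufficiently saturated elementary extension $\la\fN,\fP\ra$ of the pair, in which the objects of Theorem \ref{main} become $\es$-definable or $\CL(\es)$-definable. Inside proofs, `definable' and `$\CL$-definable' allow parameters from $\fN$. Parameter sets $A,C$ are \emph{small}, that is, of size less than the degree of saturation.

The symbols $\dcl$ and $\dim$, and the word `independent', always refer to $\CL$. We write $\dcl_P$ for definable closure in the pair, and `type' without qualification refers to the pair. A subset $Y$ of an $\CL$-definable set $X$ is \emph{large} in $X$ if $\dim(X\sm Y)<\dim X$. We use basic o-minimality \cite{vdd-book} freely. In particular, $\fN$ eliminates imaginaries, and an $\CL$-definable subset of $X$ of dimension $\dim X$ has non-empty interior in $X$. Also, $\CL$-definable subgroups are closed and $\CL$-definable homomorphisms are continuous \cite{pi-gps}.

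\section{Trace pairs}\label{sec-pairs}

The facts in this section are versions of results in \cite{vdd-dense,bhp}. We prove them from the definition of a trace pair. The case $\fN=\dcl(\fP)$, which occurs for the tight structures of \cite{bhp}, is allowed.

Call $A$ \emph{free} if it is independent from $\fP$ over $A\cap\fP$. Any small set becomes free after adding a small subset of $\fP$, and a finite one after adding a finite subset.

\begin{lemma}\label{realize}
Let $q(x,y)$ be a complete $\CL$-type over $C$ of dimension $|x|+|y|$. If $x$ is non-empty, assume $\fN\ne\dcl(\fP)$. Then $q$ has a realization $(u,p)$ with $p\in\fP^{|y|}$ and $\dim(u/C\fP)=|x|$.
\end{lemma}
\begin{proof}
We realize one coordinate at a time, starting with $y$. Each step concerns a non-algebraic $1$-type over a small set $D$. By density and saturation, such a type is realized in $\fP$.

Suppose it is not realized outside $\dcl(D\fP)$. By saturation, some interval $I$ is covered by finitely many sets $f_i(d,\fP^m)$, where $d\sub D$ and the $f_i$ are $\CL(\es)$-definable. Since $\fP$ is dense, $\fN=\fP+I$, so
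$$\fN=\textstyle\bigcup_i\big(\fP+f_i(d,\fP^m)\big).$$
This is a first-order property of $d$, so it also holds for some tuple from $N$. Hence $\fN=\dcl(\fP)$.
\end{proof}

\begin{lemma}\label{types}
Let $\sigma:A\to A'$ be an $\CL$-elementary bijection, and let $A_0\sub A\cap\fP$ satisfy $\sigma(A_0)\sub\fP$. Suppose that $A$ is independent from $\fP$ over $A_0$, and $A'$ is independent from $\fP$ over $\sigma(A_0)$. Then $\sigma$ is elementary in the pair.
\end{lemma}
\begin{proof}
We show that such maps form a back-and-forth system. The map $\sigma$ extends to $\dcl(A)$, and the hypotheses persist. If $d\in\dcl(A)\cap\fP$, then $d=f(p)$ with $p\sub A_0$ and $f$ an $\CL(\es)$-definable map. The set $\{x\in P^{|p|}:f(x)\in P\}$ is the projection of a trace, hence a trace. Therefore $\sigma(d)=f(\sigma p)\in\fP$. By symmetry, $\sigma$ preserves atomic formulas.

Now let $d\notin\dcl(A)$. If $d\in\fP$, use Lemma \ref{realize} to realize the image of its $\CL$-type in $\fP$, and add $d$ to both $A$ and $A_0$. If $d\in\dcl(A\fP)$, finitely many such steps bring $d$ into the definable closure of the domain. Otherwise, use Lemma \ref{realize} to realize the image of its $\CL$-type outside $\dcl(A'\fP)$, and leave $A_0$ unchanged.
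\end{proof}

\begin{cor}\label{dcl}
If $A$ is free, then $\dcl_P(A)=\dcl(A)$. Hence $\dcl_P(C)\sub\dcl(C\fP)$ for every $C$.
\end{cor}
\begin{proof}
Let $d\notin\dcl(A)$. Write $d=f(u,p)$, where $f$ is $\CL(A)$-definable, $p\sub\fP$ is independent over $A$, and $u$ is independent over $A\fP$. (Take $u$ empty if $d\in\dcl(A\fP)$, and otherwise $u=d$ and $p$ empty.) Lemma \ref{realize} gives a tuple $(u',p')$ with the same properties and the same $\CL$-type over $A$, which is independent over $Aup$. By Lemma \ref{types}, $d'=f(u',p')$ has the same type as $d$ over $A$. It is independent from $d$ over $A$, so $d'\ne d$.
\end{proof}

Let $S$ be a set of tuples, type-definable over $A$. We say that $S$ is \emph{$\CL$-determined over $A$} if elements of $S$ with the same $\CL$-type over $A$ have the same type over $A$, and $\dcl_P(As)=\dcl(As)$ for all $s\in S$.

\begin{lemma}\label{det}
\begin{enumerate}
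\item If $S$ is $\CL$-determined over $A$, then every $A$-definable set or map agrees on $S$ with an $\CL(A)$-definable one.
\item If $A$ is free, then $\{(u,p)\in\fN^k\times\fP^s:\dim(u/A\fP)=k\}$ is $\CL$-determined over $A$. In particular, so is $\fP^s$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Restriction to $\CL$ is continuous and injective on the compact space of types over $A$ of elements of $S$. It is therefore a homeomorphism onto its image, which gives the statement for sets. For a map $f$, compactness gives finitely many $\CL(A)$-definable maps $f_i$ such that at each point of $S$ where $f$ is defined it agrees with some $f_i$. Apply the statement for sets to the sets $\{f=f_i\}$.

(2) The set $Aup$ is independent from $\fP$ over $(A\cap\fP)p$. Apply Lemma \ref{types} and Corollary \ref{dcl}.
\end{proof}

\begin{lemma}\label{closure}
Let $\{B_t\}_{t\in T}$ be an $\es$-definable family of subsets of $\fP^m$. There are an $\CL(\es)$-definable family $\{Z_w\}$ of pairwise distinct sets and an $\es$-definable map $c$ on $T$ such that $\cl(B_t)=Z_{c(t)}$.
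\end{lemma}
\begin{proof}
Fix $t$, and identify an open box with its tuple of endpoints in $\fN^{2m}$. By Lemma \ref{det}, the boxes with endpoints in $\fP$ that meet $B_t$ form a set $W\cap\fP^{2m}$ with $W$ $\CL$-definable. Let $O_x\sub\fN^{2m}$ be the open set of all boxes containing $x$. We claim that
$$x\in\cl(B_t)\iff O_x\sub\cl(W).$$
If $x\in\cl(B_t)$, then $W$ contains $O_x\cap\fP^{2m}$, which is dense in $O_x$. If $x\notin\cl(B_t)$, the sufficiently small boxes around $x$ form a non-empty open $\CL$-definable set $O\sub O_x$ with $O\cap W\cap\fP^{2m}=\es$. Then $O\cap W$ has empty interior, so by o-minimality it is not dense in $O$. This proves the claim.

Thus each $\cl(B_t)$ is $\CL$-definable. By compactness, one $\CL$-formula defines all these sets as its parameters vary. Elimination of imaginaries makes the parameter unique.
\end{proof}

\begin{cor}\label{imag}
Let $E$ be an $\es$-definable equivalence relation on $T\sub\fP^m$. There is an $\es$-definable map $c$ on $T$ whose fibres are the $E$-classes. Consequently, for $P=M$, every group interpretable in $\CM$ may be regarded as a definable group contained in a power of $\dcl(\fP)$.
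\end{cor}
\begin{proof}
Apply Lemma \ref{closure} to the family of classes. We must show that two classes $B,B'$ with the same closure $Z$ are equal. Write $B'=Y\cap\fP^m$ with $Y$ $\CL$-definable. Then $Y\cap Z$ is dense in $Z$, so it has dimension $\dim Z$ and non-empty interior in $Z$. Hence it meets $B$, and so $B\cap B'\ne\es$. The last statement follows from Corollary \ref{dcl}.
\end{proof}

\section{A group chunk}\label{sec-chunk}

Fix an $\es$-definable group $G$, and let
$$k=\max\{\dim(g/\fP):g\in G\}.$$
By Corollary \ref{dcl}, $\es$-definable bijections preserve $\dim(g/\fP)$.

\subsection{Generic elements}
Every $g\in G$ lies in an $\CL(\fP)$-definable set of dimension at most $k$. By compactness, there is one $\CL(\es)$-definable family $\{V_b\}_{b\in\fN^m}$ of sets of dimension at most $k$ such that
$$B_g=\{b\in\fP^m:g\in V_b\}$$
is non-empty for every $g\in G$. Let $c(g)$ be the code of $\cl(B_g)$ from Lemma \ref{closure}. If $\dim(g/\fP)=k$ and $b\in B_g$, then $gb$ is free, so $c(g)\in\dcl(gb)$.

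Replace $G$ by its image under $g\mapsto(g,c(g))$, keeping the sets $B_g$. We then have:
\begin{itemize}
\item[(a)] $\cl(B_g)=Z_g$ for an $\CL(\es)$-definable family $\{Z_g\}$;
\item[(b)] if $\dim(g/\fP)=k$ and $b\in B_g$, then $\dim(g/b)=k$.
\end{itemize}

\begin{prop}\label{key}
If $A$ is free, then $\{\bar g\in G^n:\dim(\bar g/A\fP)=nk\}$ is $\CL$-determined over $A$.
\end{prop}
\begin{proof}
This set is type-definable over $A$. Let $\bar g$ belong to it, and put $B=\prod_iB_{g_i}$ and $Z=\prod_iZ_{g_i}=\cl(B)$. Let $e=\dim Z$. We make two observations.

First, if $b\in B$, then $\dim(\bar g/Ab)=nk$ by (b). So $A\bar gb$ is independent from $\fP$ over $(A\cap\fP)b$.

Second, every $\CL$-type in $Z$ of dimension $e$, over a small set containing $\bar g$, is realized in $B$. Indeed, each of its formulas has non-empty interior in $Z$, and so meets $B$.

Now let $d\in\dcl_P(A\bar g)$, and choose $b\in B$ with $\dim(b/A\bar gd)=e$. By (a), $\dim(b/A\bar g)\le e$, so $b$ is independent from $d$ over $A\bar g$. The set $A\bar gb$ is free, so $d\in\dcl(A\bar gb)$. Hence $d\in\dcl(A\bar g)$.

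Finally, let $\bar g'$ be another element of the set, with the same $\CL$-type over $A$. Choose $b\in B$ with $\dim(b/A\bar g)=e$. By (a) and the second observation for $\bar g'$, there is $b'\in\prod_iB_{g_i'}$ such that $\bar gb$ and $\bar g'b'$ have the same $\CL$-type over $A$. By the first observation and Lemma \ref{types}, they have the same type over $A$.
\end{proof}

Put
$$r=\max\{\dim(g):g\in G,\ \dim(g/\fP)=k\}.$$

\begin{defn}
A tuple $\bar g\in G^n$ is \emph{generic over $C$} if $\dim(\bar g/C\fP)=nk$ and $\dim(\bar g/C)=nr$. We omit $C$ when it is empty.
\end{defn}

This condition is type-definable over $C$. It holds if and only if each $g_i$ is generic over $Cg_1\dots g_{i-1}$.

\begin{cor}\label{inv}
If $A$ is free, then every $A$-definable bijection $\beta$ of $G^n$ preserves genericity over $A$.
\end{cor}
\begin{proof}
Let $\bar g$ be generic over $A$. By Corollary \ref{dcl}, $\dim(\beta(\bar g)/A\fP)=nk$. Proposition \ref{key} then applies to both tuples, and gives $\dcl(A\beta(\bar g))=\dcl_P(A\bar g)=\dcl(A\bar g)$.
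\end{proof}

\begin{prop}\label{locus}
There is an $\CL(\es)$-definable set $X$ of dimension $r$ that contains every generic element of $G$ and has the following property. For every $C$, every $\CL$-type over $C$ in $X^n$ of dimension $nr$ is realized by a tuple in $G^n$ generic over $C$.
\end{prop}
\begin{proof}
Let $g$ be generic. Choose an independent tuple $p\in\fP^s$ with $\dim(g/p)=k$, and a subtuple $u$ of $g$ which is a basis of $g$ over $p$. Then $\dim(u/\fP)=k$, and $g=\eta(u,p)$ for an $\CL(\es)$-definable map $\eta$. By Lemma \ref{det}, there is an $\CL(\es)$-definable set $O\ni(u,p)$ such that $\eta(u',p')\in G$ whenever $(u',p')\in O$, $p'\in\fP^s$ and $\dim(u'/\fP)=k$. Shrink $O$ so that $\eta$ is defined on $O$, $\dim\eta(O)=r$, and $u'$ is always a subtuple of $\eta(u',p')$. Put
$$X_g=\{x\in\eta(O):\dim(O\cap\eta^{-1}(x))\ge k+s-r\}.$$
Since $\dim(up/g)=k+s-r$, we have $g\in X_g$.

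Let $x\in X_g$ with $\dim(x/C)=r$. Its fibre contains a point $(u',p')\in O$ with $\dim(u'p'/Cx)\ge k+s-r$, and so $\dim(u'p'/C)=k+s$. By Lemma \ref{realize}, the $\CL$-type of this point over $C$ has a realization $(u'',p'')$ with $p''\in\fP^s$ and $\dim(u''/C\fP)=k$. (If $k>0$, then $\fN\neq\dcl(\fP)$.) The element $\eta(u'',p'')$ lies in $G$, has the $\CL$-type of $x$ over $C$, and is generic over $C$.

By compactness, finitely many of the sets $X_g$ cover the generic elements. Their union $X$ works for $n=1$. For larger $n$, realize one coordinate at a time.
\end{proof}

Call a tuple in $X^n$ \emph{$\CL$-generic over $C$} if it has dimension $nr$ over $C$. We will refer to the following consequence of Proposition \ref{locus} as \emph{transfer}: an $\CL(C)$-formula holds of all $\CL$-generic tuples over $C$ if and only if it holds of all generic tuples of $G$ over $C$.

\subsection{The group $K$}

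\begin{prop}\label{chunk}
There are an $\CL(\es)$-definable group $K$ of dimension $r$, an $\es$-definable embedding $j:G\to K$, and an $\CL(\es)$-definable bijection between large subsets of $X$ and $K$ which agrees with $j$ on the generic elements of $G$.
\end{prop}
\begin{proof}
Let $\Gamma$ be the group of germs of $\CL$-definable bijections between large subsets of $X$. Here parameters are allowed, and two maps have the same germ if they agree on a large set.

Let $a\in G$, and take a free set $A\ni a$. By Proposition \ref{key} and Lemma \ref{det}, left multiplication by $a$ and by $a^{-1}$ agree with $\CL(A)$-definable maps on the elements generic over $A$. By Corollary \ref{inv} and transfer, these two maps are mutually inverse between large subsets of $X$. Let $\lambda_a\in\Gamma$ be the germ of the first. Testing on elements generic over a larger free set shows that $\lambda_a$ does not depend on the choices, and that $\lambda:G\to\Gamma$ is an injective homomorphism.

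In the same way, there are $\CL(\es)$-definable maps $F,E,D$ such that, for all generic pairs $(g,h)$,
$$F(g,h)=gh,\qquad E(g,h)=g^{-1}h,\qquad D(g,h)=gh^{-1}.$$
Let $X_0$ be the set of $x\in X$ such that, for all $u$ that are $\CL$-generic over $x$, both $F(x,u)$ and $E(x,u)$ lie in $X$ and
$$E(x,F(x,u))=u=F(x,E(x,u)),\qquad D(F(x,u),u)=x.$$
This set is $\CL(\es)$-definable, by definability of dimension. It is large, by Corollary \ref{inv} and transfer. For $x\in X_0$, the map $F(x,-)$ has a germ $f_x\in\Gamma$, whose inverse is the germ of $E(x,-)$. The last identity shows that $x\mapsto f_x$ is injective on $X_0$.

If $g$ is generic and $h$ is generic over a free set containing $g$, then $F(g,h)=gh$. Hence $f_g=\lambda_g$. By transfer, for every $\CL$-generic pair $(x,u)$,
\begin{equation}\label{germs}
f_xf_u=f_{F(x,u)}\qquad\text{and}\qquad f_xf_u^{-1}=f_{D(x,u)},
\end{equation}
where $F(x,u)$ and $D(x,u)$ are $\CL$-generic. Therefore the $\CL(\es)$-definable set
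$$X_1=\{x\in X_0: f_xf_u=f_{F(x,u)}\text{ for all $u$ that are $\CL$-generic over }x\}$$
is large. Let $K\le\Gamma$ be generated by $\{f_x:x\in X_1\}$.

\smallskip\noindent\textbf{Claim 1.} \emph{$K$ can be identified with an $\CL(\es)$-definable group, so that $x\mapsto f_x$ is $\CL(\es)$-definable on $X_1$.}

Let $x\in X_1$, and let $u$ be $\CL$-generic over a set containing $x$. Then $F(x,u)$ and $E(x,u)$ are $\CL$-generic over the same set. We have $f_xf_u=f_{F(x,u)}$ and $f_x^{-1}f_u=f_{E(x,u)}$. By induction, if $\kappa$ is a word in $f_{x_1},\dots,f_{x_n}$ and $u$ is $\CL$-generic over $\bar x$, then
\begin{equation}\label{word}
\kappa f_u=f_v\quad\text{for some $v$ that is $\CL$-generic over $\bar x$.}
\end{equation}
Thus $K=\{f_vf_u^{-1}:u,v\in X_1\}$. Equality and composition of these germs are $\CL(\es)$-definable relations on the pairs $(v,u)$. The claim follows by elimination of imaginaries.

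\smallskip\noindent\textbf{Claim 2.} \emph{$\dim K=r$, and $\{f_x:x\in X_1\}$ is large in $K$.}

Let $\kappa\in K$ with $\dim(\kappa)\ge r$, and take $u,v$ as in \eqref{word}. The pairs $(\kappa,u)$ and $(v,u)$ are $\CL$-interdefinable, so $\dim(\kappa)+r=\dim(v,u)\le 2r$. Hence $(v,u)$ is $\CL$-generic. By \eqref{germs}, $\kappa=f_{D(v,u)}$ with $D(v,u)\in X_1$.

\smallskip\noindent\textbf{Claim 3.} \emph{$j=\lambda$ is an $\es$-definable map from $G$ to $K$.}

By Corollary \ref{inv}, every $a\in G$ is a quotient $gh^{-1}$ of two generic elements. For any such expression, $\lambda_a=f_gf_h^{-1}\in K$. So the graph of $j$ is the set of all $(gh^{-1},f_gf_h^{-1})$ with $g$ and $h$ each generic. It is type-definable over $\es$. A map with definable domain and type-definable graph is definable, by compactness.
\end{proof}

\section{The completion}\label{sec-comp}

Except in the proof of Theorem \ref{main}(4), we now identify $G$ with $j(G)$, and call $j(g)$ generic over $C$ when $g$ is. A tuple in $K^n$ is \emph{$\CL$-generic over $C$} if it has dimension $nr$ over $C$. A generic $g$ is $\CL$-interdefinable with $j(g)$, so Section \ref{sec-chunk} gives the following.
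\begin{itemize}
\item[\textbf{(K1)}] Every $\CL$-generic tuple of $K$ over $C$ has the same $\CL$-type over $C$ as some tuple of $G$ generic over $C$.
\item[\textbf{(K2)}] If $A$ is free, the set of tuples in $G^n$ generic over $A$ is $\CL$-determined over $A$. It is preserved by all $A$-definable bijections of $G^n$.
\end{itemize}

\subsection{The proof of Theorem \ref{main}}
We need the usual extension of generic homomorphisms, with an arbitrary target.

\begin{lemma}\label{extend}
Let $H$ be any group, and $\psi$ a map to $H$ defined on the elements of $K$ that are $\CL$-generic over $A$. Suppose that $\psi(xy)=\psi(x)\psi(y)$ for all pairs $(x,y)$ that are $\CL$-generic over $A$. Then
$$\Psi(\kappa)=\psi(\kappa u)\psi(u)^{-1},\qquad u\ \CL\text{-generic over }A\kappa,$$
defines a homomorphism $\Psi:K\to H$ extending $\psi$.
\end{lemma}
\begin{proof}
To compare two choices $u,u'$, we may pass through a third one and assume that $u'$ is $\CL$-generic over $A\kappa u$. Put $z=u^{-1}u'$. The pairs $(u,z)$ and $(\kappa u,z)$ are $\CL$-generic over $A$, so $\psi(u')=\psi(u)\psi(z)$ and $\psi(\kappa u')=\psi(\kappa u)\psi(z)$. Thus $\Psi$ is well defined, and it extends $\psi$ by the hypothesis. For $u$ that is $\CL$-generic over $A\kappa\kappa'$, we get
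$$\Psi(\kappa)\Psi(\kappa')=\psi(\kappa\kappa'u)\psi(\kappa'u)^{-1}\psi(\kappa'u)\psi(u)^{-1}=\Psi(\kappa\kappa').\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1) and (2)]
A non-empty open $\CL$-definable subset of $K$ has dimension $r$, so it meets $G$ by (K1). This proves (1).

Let $\varphi$ be as in (2). By (K2), it agrees on generic elements with an $\CL(\es)$-definable map $\psi$. By (K1), $\psi$ satisfies the hypothesis of Lemma \ref{extend}. The resulting homomorphism $\Phi$ is $\CL(\es)$-definable, because $\Phi(\kappa)$ is the value taken by $\psi(\kappa u)\psi(u)^{-1}$ on a large set of $u$. For $a\in G$, take $h$ generic over a free set containing $a$. Then $\Phi(a)=\varphi(ah)\varphi(h)^{-1}=\varphi(a)$. Uniqueness follows from (1) and continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Let $l=r-k$. By a \emph{chart} we mean an $\CL$-definable homeomorphism $\theta=(\theta_1,\theta_2)$ from an open set $U\sub K$ onto an open subset of $\fN^k\times\fN^l$.

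\smallskip\noindent\textbf{Claim 1.} \emph{There are a free set $A$ and an $\CL(A)$-definable chart $\theta$ on a neighbourhood $U$ of $1$ such that, for $x\in U$:}
\begin{itemize}
\item[($\alpha$)] \emph{if $x\in G$ is generic over $A$, then $\theta_2(x)\in\fP^l$;}
\item[($\beta$)] \emph{if $\theta_2(x)\in\fP^l$ and $\dim(\theta_1(x)/A\fP)=k$, then $x\in G$.}
\end{itemize}

Take a generic $g$, and $(u,p)$ as in the proof of Proposition \ref{locus}. Split $p$ into a basis $p_0$ of $p$ over $g$ and the remaining coordinates $p_1$. Then $g$ is generic over the free set $p_0$. Over $p_0$, it is $\CL$-interdefinable with the independent tuple $(u,p_1)$, so $|p_1|=l$. Hence there is an $\CL(p_0)$-definable chart around $g$ that sends $g$ to $(u,p_1)$.

By (K2), the condition $\theta_2(x)\in\fP^l$ agrees with an $\CL(p_0)$-definable condition on the elements generic over $p_0$. By Lemma \ref{det}, the condition $x\in G$ agrees with an $\CL(p_0)$-definable condition on the elements satisfying the hypotheses of ($\beta$). Both $\CL(p_0)$-definable conditions hold at $g$, and so near $g$. After shrinking the chart, ($\alpha$) and ($\beta$) therefore hold over $p_0$. Now replace $\theta(x)$ by $\theta(gx)$, and let $A$ be a free set containing $gp_0$. The claim follows by (K2).

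\smallskip\noindent\textbf{Claim 2.} \emph{There are non-empty open $\CL$-definable sets $U_1,U_2\sub U$ with $U_1U_2\sub U$ such that, for $x\in U_1$ and $z\in U_2$ with $\theta_2(z)\in\fP^l$,}
$$\theta_2(x)\in\fP^l\iff\theta_2(xz)\in\fP^l.$$

By (K1), choose $(g,h)$ generic over $A$ with $g,h,gh\in U$. By ($\alpha$), the three tuples $\theta_2(g),\theta_2(h),\theta_2(gh)$ lie in $\fP^l$. Since $\dim(g,h/A\fP)=2k$, the set $A\theta(g)\theta(h)$ is independent from $\fP$ over $(A\cap\fP)\theta_2(g)\theta_2(h)$. It follows that $\theta_2(gh)\in\dcl(A\theta_2(g)\theta_2(h))$. The same argument applies to the generic pair $(gh,h)$. So there are $\CL(A)$-definable maps $\mu,\nu$ with
$$\theta_2(gh)=\mu(\theta_2(g),\theta_2(h)),\qquad\theta_2(g)=\nu(\theta_2(gh),\theta_2(h)).$$
These identities persist on a neighbourhood of the $\CL$-generic point $(g,h)$.

By Lemma \ref{det}, the set of points of $\fP^{2l}$ that $\mu$ maps into $\fP^l$ has the form $Y\cap\fP^{2l}$, with $Y$ $\CL(A)$-definable. The point $(\theta_2(g),\theta_2(h))$ lies in $Y$ and has dimension $2l$ over $A$, so it is interior to $Y$. The same holds for $\nu$ at $(\theta_2(gh),\theta_2(h))$. Sufficiently small neighbourhoods $U_1$ of $g$ and $U_2$ of $h$ therefore satisfy the claim.

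\smallskip
Now let $x\in U_1$. Choose $z\in G\cap U_2$ generic over a free set containing $Ax$. By ($\alpha$), $\theta_2(z)\in\fP^l$. If $x\in G$, then $xz$ is generic over $A$, so $\theta_2(x)\in\fP^l$ by ($\alpha$) and Claim 2. Conversely, suppose $\theta_2(x)\in\fP^l$. Then $\theta_2(xz)\in\fP^l$, and
$$\dim(\theta_1(xz)/A\fP)=\dim(xz/A\fP)\ge\dim(z/Ax\fP)=k.$$
By ($\beta$), $xz\in G$, and so $x\in G$.

Thus $G\cap U_1=U_1\cap\theta_2^{-1}(\fP^l)$. Translate $U_1$ to the identity by an element of $G\cap U_1$, and shrink it so that its image is a box. The required property of the resulting chart is first-order in its parameters, so such a chart exists in $\la\CN,P\ra$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(4)]
Here $G\sub\fP^n$ has its original coordinates. We have $k=0$, and $c(g)\in\dcl(g)$ by Corollary \ref{dcl}. Hence $r=\max_{g\in G}\dim(g)$. Coordinate projections of $G$ are traces, and the trace of an $\CL(\es)$-definable subset of $\fN^d$ has a point of dimension $d$ exactly when it has interior in $\fP^d$. So $r=\dim G$.

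By Lemma \ref{det}, there are an $\CL(\es)$-definable set $Y$ with $Y\cap\fP^n=G$ and an $\CL(\es)$-definable map $J:Y\to K$ extending $j$. Suppose $G$ is a subgroup of an $\CN$-definable group $H$, and let $\Phi:K\to H$ be induced by the inclusion. By (K1), $J(\Phi(u))=u$ for every $\CL$-generic $u\in K$. If $\Phi(z)=1$ and $u$ is $\CL$-generic over $z$, then $zu=J(\Phi(zu))=J(\Phi(u))=u$. Hence $\Phi$ is injective.

For the last assertion, choose $\CL(\es)$-definable maps $D_0$ and $\rho_0$ such that $D_0(g,h)=gh^{-1}$ for all $g,h\in G$, and $\rho_0(j(g))=g$ for all generic $g$. Let $\rho(\kappa)$ be the value taken by $D_0(\rho_0(\kappa u),\rho_0(u))$ on a large set of $u\in K$, when there is one. This partial map is $\CL(\es)$-definable. For $a\in G$, (K1) and (K2) over the free set $a$ give $\rho(j(a))=a$. Replacing $Y$ by $\{y\in Y:\rho(J(y))=y\}$, we may assume that $J$ is injective.

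If $P=N$, then $J(Y)=j(G)$ is a dense $\CN$-definable subgroup, so it equals $K$. Otherwise, say $K\sub N^s$, and fix $p\in P$ and $\alpha\in N\sm P$. Transport the group $K$ to the disjoint union
$$\big(Y\times\{p\}^{s+1}\big)\ \cup\ \big(\{p\}^n\times(K\sm J(Y))\times\{\alpha\}\big).$$
The points of this set with all coordinates in $P$ form $G\times\{p\}^{s+1}$, as required.
\end{proof}

The final sentence of Theorem \ref{main} follows from Corollary \ref{imag}.

\begin{remark}\label{sharp}
If $l=0$, then $G$ is an open dense subgroup of $K$, so $G=K$. For example, let $\la\CN,P\ra$ be a proper dense pair of real closed fields. For $G=\la N,+\ra$ we have $k=1$, and taking $V_b=\fN$ gives $r=1$. So every definable homomorphism from $\la N,+\ra$ to an $\CN$-definable group is $\CN$-definable, and its kernel cannot be $P$. Hence the interpretable group $N/P$ has no definable embedding in an $\CN$-definable group.
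\end{remark}

\subsection{Baro's question}
We use the theorem of Peterzil and Steinhorn \cite[Theorem 1.2]{petst}: in an o-minimal structure, a definable group which is not definably compact has a one-dimensional torsion-free definable subgroup.

\begin{proof}[Proof of Theorem \ref{baro}]
Fix $\alpha\in N\sm R$. Let
$$K_\alpha=\{(x,y)\in N^2:0\le y-\alpha x<1\},$$
with addition modulo $(0,1)$. Let $\mathbb T$ be $[0,1)\sub N$ with addition modulo $1$, and define $\chi:K_\alpha\to\mathbb T$ by $\chi(x,y)=y-\alpha x$. The map $(x,y)\mapsto(x,\chi(x,y))$ is an isomorphism from $K_\alpha$ onto $N\times\mathbb T$, so $K_\alpha$ is not definably compact. The set $G=K_\alpha\cap R^2$ is a dense subgroup. Since $\alpha\notin R$, we have $G\cap\ker\chi=\{(0,0)\}$.

Suppose $\varphi:H(R)\to G$ is a definable isomorphism, with $H$ a group definable in $\CR$. The charts of $H$ are defined over $R$, so $H(R)$ is dense in $H(N)$. By Theorem \ref{main}(4), the completion of $H(R)$ embeds in $H(N)$. Its image is closed and contains $H(R)$, so the completion is $H(N)$. Thus $\varphi$ extends to an $\CN$-definable homomorphism $\Phi:H(N)\to K_\alpha$. The image of $\Phi$ is closed and contains $G$, so $\Phi$ is onto.

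It follows that $H(N)$ is not definably compact, and hence neither is $H(R)$. So $H$ has a one-dimensional torsion-free subgroup $S$ definable in $\CR$. The map $\chi\Phi$ is not injective on $S(N)$. Otherwise its image would be an infinite torsion-free $\CN$-definable subgroup of $\mathbb T$, whereas the only infinite $\CN$-definable subgroup is $\mathbb T$ itself. Its kernel on $S(N)$ is therefore infinite, hence one-dimensional, hence of finite index. So the kernel contains some $s\ne1$ from $S(R)$. Then $\varphi(s)\in G\cap\ker\chi=\{(0,0)\}$, contradicting the injectivity of $\varphi$.
\end{proof}

\section{Pillay's Conjecture}\label{sec-app}

We keep the notation $G\le K$, and prove Theorem \ref{app} in Claims \ref{G00}--\ref{fsg}. The group $K^{00}$ is computed in the $\CL$-structure $\fN$.

\subsection{Preliminaries}

\begin{defn}[\cite{hpp}]\label{def-fsg}
A definable group has $fsg$ if there are a global type $p$ concentrating on it and a small subset $\Sigma$ of it such that every left translate of $p$ is finitely satisfiable in $\Sigma$.
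\end{defn}

\begin{fact}\label{omin}
Let $\pi:K\to K/K^{00}$ be the quotient map.
\begin{enumerate}
\item $K^{00}$ exists, is normal, and is $\CL$-type-definable over $\es$. With the logic topology, $K/K^{00}$ is a compact Lie group \cite{bopp}.
\item If $K$ is definably compact, then $\dim_{Lie}K/K^{00}=\dim K$ \cite{hpp,emprt}.
\item (Compact domination \cite{ep}.) If $K$ is definably compact and $Y\sub K$ is $\CL$-definable, then $\pi(Y)\cap\pi(K\sm Y)$ has Haar measure zero.
\end{enumerate}
\end{fact}

We also use that a quotient by a normal type-definable subgroup of bounded index is compact Hausdorff in the logic topology \cite{pi-conj}.

\subsection{The proof of Theorem \ref{app}}

\begin{claim}\label{G00}
$G\cap K^{00}$ is the smallest type-definable subgroup of $G$ of bounded index.
\end{claim}
\begin{proof}
It is type-definable and has bounded index. Let $H$ be another such subgroup. Intersecting its boundedly many conjugates, we may assume that $H$ is normal. Choose a free set $A$ over which $H$ is defined and which meets every coset of $H$. Then the type of $g\in G$ over $A$ determines $gH$.

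For $x\in K$ that is $\CL$-generic over $A$, put $\psi(x)=gH$, where $g\in G$ is generic over $A$ and has the $\CL$-type of $x$ over $A$. By (K1) and (K2), $\psi$ is well defined and satisfies the hypothesis of Lemma \ref{extend}. We obtain a homomorphism $\Psi:K\to G/H$. For $a\in G$, computing $\Psi(a)$ with an element of $G$ generic over a free set containing $Aa$ gives $\Psi(a)=aH$.

An element $\kappa$ lies in $\ker\Psi$ if and only if there are $u\in K$ and $g,h\in G$ such that:
\begin{itemize}
\item $u$ is $\CL$-generic over $A\kappa$, and each of $g,h$ is generic over $A$;
\item $g$ has the $\CL$-type of $\kappa u$ over $A$, and $h$ has that of $u$;
\item $gH=hH$.
\end{itemize}
So $\ker\Psi$ is type-definable over $A$. Moreover, $\Psi(\kappa)$ depends only on the $\CL$-type of $\kappa$ over $A$. Since restriction of types to $\CL$ is a closed map, $\ker\Psi$ is $\CL$-type-definable. It has bounded index, so it contains $K^{00}$. Hence $G\cap K^{00}\sub G\cap\ker\Psi=H$.
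\end{proof}

\begin{claim}\label{quot}
For every $C$, every coset of $K^{00}$ contains an element of $G$ generic over $C$. The natural map $G/G^{00}\to K/K^{00}$ is an isomorphism of topological groups.
\end{claim}
\begin{proof}
Enlarge $C$ so that it meets every coset. Translating an element that is $\CL$-generic over $C$ by a suitable element of $K\cap\dcl(C)$, we find such an element in any given coset. The coset is $\CL$-type-definable over $C$, so (K1) gives the first statement.

The natural map is therefore onto, and it is injective by Claim \ref{G00}. It is continuous, because an $\CL$-type-definable subset of $K$ meets $G$ in a type-definable set. Both groups are compact Hausdorff, so it is a homeomorphism.
\end{proof}

\begin{claim}\label{fsg}
$G$ has $fsg$ if and only if $K$ is definably compact.
\end{claim}
\begin{proof}
Suppose $p$ and $\Sigma$ witness $fsg$. Cover $K$ by finitely many $\CL(\es)$-definable charts onto open sets $O_i\sub\fN^r$. For positive $\varepsilon,t\in\fP$, consider the points of $O_i$ that have norm at most $t$ and whose open $\varepsilon$-box lies in $O_i$. They form a closed and bounded set. The union $Q$ of the preimages of these sets is a definably compact subset of $K$. By saturation, we can choose $\varepsilon$ and $t$ so that $\Sigma\sub Q$.

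Every translate of $p$ then contains $Q\cap G$. So for each $a\in G$, the type $p$ contains both $Q\cap G$ and $a^{-1}(Q\cap G)$, and hence $a\in QQ^{-1}$. The set $QQ^{-1}$ is definably compact, hence closed, and it contains the dense set $G$. Therefore $K=QQ^{-1}$ is definably compact.

Conversely, suppose $K$ is definably compact. By Fact \ref{omin}(3), assigning to $Y$ the Haar measure of $\pi(Y)$ defines a left-invariant finitely additive probability measure on the $\CL$-definable subsets of $K$. Moreover, every set of positive measure contains a coset of $K^{00}$, and so has dimension $r$ by Claim \ref{quot}. Choose a global $\CL$-type $p_0$ on $K$ that contains no set of measure zero. By (K1) and compactness, $p_0$ extends to a global type $p$ on $G$ which is generic over every small set.

Using Claim \ref{quot}, choose in each coset of $K^{00}$ a sequence $g_1,g_2,\dots$ of elements of $G$, each generic over the preceding ones. Let $\Sigma$ be the small set of all these elements. For any finite tuple $d$, each of these sequences has a term generic over $d$. Indeed, $\dim(d/g_1\dots g_i)$ and $\dim(d/g_1\dots g_i\fP)$ are eventually constant in $i$. If neither changes from $i-1$ to $i$, then $g_i$ is generic over $d$, by symmetry of independence.

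Now let $a\in G$ and $\varphi(x,d)\in ap$, where we may assume that $d$ is a finite free tuple. By (K2), $ap$ is generic over $d$, and there is an $\CL(d)$-definable set $Y\sub K$ that agrees with $\varphi(x,d)$ on the elements generic over $d$. Then $Y\in ap_0$, so $Y$ has positive measure and contains a coset of $K^{00}$. That coset contains an element of $\Sigma$ generic over $d$, which satisfies $\varphi(x,d)$. Hence $ap$ is finitely satisfiable in $\Sigma$.
\end{proof}

Together with Fact \ref{omin}, these claims prove parts (1)--(3) of Theorem \ref{app}.

For the last sentence of the theorem, let $G$ be interpretable in $\CM$. The set $\fP$, equipped with the traces of the $\CL(\es)$-definable sets, is a sufficiently saturated elementary extension $\fM$ of $\CM$ with constants. By Lemma \ref{det}, the map $j$ is induced by an $\CL(\es)$-definable map on representatives. Hence $\CL(\fP)$-definable subsets of $K$ meet $G$ in $\fM$-definable sets.

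In particular, $G\cap K^{00}$ is type-definable in $\fM$, and by Claim \ref{G00} it is $G^{00}$ in the sense of $\fM$. The logic topology from $\fM$ is Hausdorff and coarser than the compact one from the pair, so the two agree. Finally, $fsg$ passes from the pair to $\fM$ by restricting the type. Conversely, if $G$ has $fsg$ in $\fM$, the first half of the proof of Claim \ref{fsg} still applies, because $Q$ is $\CL(\fP)$-definable. This completes the proof of Theorem \ref{app}.\qed

\begin{remark}
The results for interpretable groups also reach some valuational structures. Let $\CM^{\mathrm{Sh}}$ be the expansion of $\CM$ by all externally definable sets. It is valuational whenever $M$ is non-archimedean. Chernikov \cite{ch} proved that, for $\CM$ with NIP, every $fsg$ group definable in $\CM^{\mathrm{Sh}}$ is $\CM^{\mathrm{Sh}}$-definably isomorphic to an $fsg$ group interpretable in $\CM$. Non-valuational structures have NIP. So, by Theorems \ref{main} and \ref{app}, every such group embeds densely in a definably compact $\CN$-definable group. Our methods do not treat arbitrary groups in valuational structures.
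\end{remark}

\begin{thebibliography}{99}

\bibitem{bhp} E. Bar-Yehuda, A. Hasson and Y. Peterzil, \emph{A theory of pairs for non-valuational structures}, arXiv:1711.03372.

\bibitem{bm} E. Baro and A. Martin-Pizarro, \emph{Open core and small groups in dense pairs of topological structures}, arXiv:1801.08744.

\bibitem{bopp} A. Berarducci, M. Otero, Y. Peterzil and A. Pillay, \emph{A descending chain condition for groups definable in o-minimal structures}, Ann. Pure Appl. Logic 134 (2005).

\bibitem{bv} A. Berenstein and E. Vassiliev, \emph{Definable groups in dense pairs of geometric structures}, Arch. Math. Logic 61 (2022).

\bibitem{bmp} T. Blossier and A. Martin-Pizarro, \emph{De beaux groupes}, Confluentes Math. 6 (2014).

\bibitem{ch} A. Chernikov, \emph{Externally definable fsg groups in NIP theories}, arXiv:2506.23265.

\bibitem{vdd-weil} L. van den Dries, \emph{Weil's group chunk theorem: a topological setting}, Illinois J. Math. 34 (1990).

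\bibitem{vdd-dense} L. van den Dries, \emph{Dense pairs of o-minimal structures}, Fund. Math. 157 (1998).

\bibitem{vdd-book} L. van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge University Press, 1998.

\bibitem{emprt} M. Edmundo, M. Mamino, L. Prelli, J. Ramakrishnan and G. Terzo, \emph{On Pillay's conjecture in the general case}, Adv. Math. 310 (2017).

\bibitem{el-char} P. Eleftheriou, \emph{Characterizing o-minimal groups in tame expansions of o-minimal structures}, arXiv:1805.11500.

\bibitem{el} P. Eleftheriou, \emph{Groups definable in weakly o-minimal non-valuational structures}, arXiv:2001.08209.

\bibitem{egh} P. Eleftheriou, A. G\"unayd\i n and P. Hieronymi, \emph{Structure theorems in tame expansions of o-minimal structures by a dense set}, arXiv:1510.03210.

\bibitem{ep} P. Eleftheriou and Y. Peterzil, \emph{Definable groups as homomorphic images of semi-linear and field-definable groups}, Selecta Math. 18 (2012).

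\bibitem{hpp} E. Hrushovski, Y. Peterzil and A. Pillay, \emph{Groups, measures, and the NIP}, J. Amer. Math. Soc. 21 (2008).

\bibitem{mms} D. Macpherson, D. Marker and C. Steinhorn, \emph{Weakly o-minimal structures and real closed fields}, Trans. Amer. Math. Soc. 352 (2000).

\bibitem{ppp} Y. Peterzil, A. Pillay and F. Point, \emph{On definable groups in real closed fields with a generic derivation, and related structures}, arXiv:2208.08293.

\bibitem{petst} Y. Peterzil and C. Steinhorn, \emph{Definable compactness and definable subgroups of o-minimal groups}, J. London Math. Soc. 59 (1999).

\bibitem{pi-gps} A. Pillay, \emph{On groups and fields definable in o-minimal structures}, J. Pure Appl. Algebra 53 (1988).

\bibitem{pi-conj} A. Pillay, \emph{Type-definability, compact Lie groups, and o-minimality}, J. Math. Log. 4 (2004).

\bibitem{ppr} A. Pillay, F. Point and S. Rideau-Kikuchi, \emph{On groups definable in geometric fields with generic derivations}, arXiv:2503.13242.

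\bibitem{wen} R. Wencel, \emph{Weakly o-minimal nonvaluational structures}, Ann. Pure Appl. Logic 154 (2008).

\end{thebibliography}

\end{document}
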